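\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\AF}{\mathcal{AF}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\rx}{\tilde{\mathbf{x}}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\pal}{\mathrm{pal}}
\newcommand{\Mod}[2]{\exists^{#1\,(#2)}}
\newcommand{\one}{\exists^{\leq 1}}

\title{Counting along Walks:\\ A Dichotomy for the Adjacent Fragment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the adjacent fragment of first-order logic, the arguments of each atom are
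obtained by walking on the sequence of quantified variables. The fragment is
decidable, but ceases to be so when the usual counting quantifiers are added.
We classify all its extensions by finitely many quantifiers that impose
Presburger conditions on cardinalities. If these quantifiers test only emptiness,
finiteness and residues, then satisfiability and finite satisfiability are
decidable, and \textsc{Tower}-complete. Moreover, up to auxiliary predicates, the
logic then says no more about binary structures than two-variable logic with
modulo counting does. In every other case both problems are undecidable with four
variables and, up to auxiliary predicates, the logic captures NP on finite
structures. Our reduction to two variables changes neither the domain nor any
binary relation. Hence the adjacent fragment inherits every decidability result
for two-variable logic with built-in binary relations and arbitrary further
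predicates. We also show that the guarded adjacent fragment with counting is
undecidable.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Quantify the variables $x_1, x_2, x_3, \dots$ in that order. Whenever an atom is
needed, put a finger on one of the variables quantified so far and read off the
arguments one by one, never moving the finger more than one place between
readings. The sentences that can be written in this way make up the
\emph{adjacent fragment}. It contains the fluted fragment and, after renaming
variables, two-variable logic. Like them, it is decidable. Both of the smaller
logics stay decidable when they are allowed to count, but the adjacent fragment
does not. How much counting can it bear?

We answer this question for all quantifiers that impose Presburger conditions on
cardinalities. The fragment can count modulo any integer, at any depth of
quantification and in both directions along a tuple. It cannot afford to count in
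any other way. The two outcomes are far apart: with modulo counting, the whole
logic collapses to its two-variable part, while any other quantifier restores the
power of full first-order logic on finite structures.

The reason can be seen by fixing all the entries of a long tuple except the first
and the last. The tuples so obtained form a table, with a row for each choice of
the first entry and a column for each choice of the last. The innermost
quantifiers of a sentence count cells in the rows and columns of such tables.
Counting modulo $q$ does not notice when a row is repeated $q$ more times.
Consequently, whether a table can be filled in depends only on lower bounds and
residues for the numbers of rows and columns of each kind, and these can be stated
with one variable fewer. Any other quantifier can be made to count to one. It can
then turn a table into a matching, and so carry the identity of an element from
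one end of a tuple to the other. The difficulty on the positive side is that the
cells are not independent, since one tuple may arise by walking on many others. We
control these dependencies using Pratt-Hartmann's theory of primitive
generators~\cite{walking}.

\section{Principal results}
\label{sec:results}
We treat tuples as words, and use the terminology of~\cite{walking}. The interval
$\{i, \dots, j\}$ is written $[i,j]$, and the reversal of a word $u$ is written
$\tilde{u}$. A \emph{stroll} is a function $f\colon [1,m] \to [1,n]$ whose
consecutive values differ by at most 1, and a \emph{walk} is a surjective stroll.
For $u = a_1 \cdots a_n$ we put $u^f = a_{f(1)} \cdots a_{f(m)}$. Let $\bx_n$ be
the word $x_1 \cdots x_n$. An \emph{$n$-atom} is an atom $p(\bx_n^f)$ with $f$ a
stroll into $[1,n]$. Here $p$ may be the equality predicate or a proposition
letter. Signatures are finite and relational, and structures are finite or
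countably infinite.

Each set $S \subseteq \N^d$ determines a \emph{cardinality quantifier} $Q_S$. The
formula $Q_S\, x\, (\varphi_1, \dots, \varphi_d)$ is true if each $\varphi_i$ is
satisfied by a finite number $n_i$ of values of $x$, and
$(n_1, \dots, n_d) \in S$. We call $Q_S$ a \emph{Presburger quantifier} if $S$ is
definable in $(\N,+)$. Examples are `at most one', written $\one$, `as many as',
`at least twice as many as', and the \emph{modulo quantifiers} $\Mod{j}{q}$, which
say that the number of witnesses is finite and congruent to $j$ modulo $q$.

Given a set $\cQ$ of cardinality quantifiers, let $\AF_n(\cQ)$, for $n \geq 0$, be
the least sets of formulas with the following properties. Each $\AF_n(\cQ)$
contains the $n$-atoms and is closed under the Boolean connectives. If
$\varphi_1, \dots, \varphi_d$ are in $\AF_{n+1}(\cQ)$, and $Q \in \cQ$ takes $d$
formulas, then
\[
\exists x_{n+1}\, \varphi_1, \qquad \forall x_{n+1}\, \varphi_1, \qquad
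Q\, x_{n+1}\, (\varphi_1, \dots, \varphi_d)
\]
are in $\AF_\ell(\cQ)$ for all $\ell \geq n$. The members of $\AF_0(\cQ)$ are the
\emph{sentences of $\AF(\cQ)$}. We call them \emph{adjacent sentences} when $\cQ$
does not matter, and say that one \emph{has $k$ variables} if it uses none beyond
$x_k$. For empty $\cQ$, this is the adjacent fragment $\AF$ of Bednarczyk, Kojelis
and Pratt-Hartmann~\cite{bkp}.

For a signature $\tau$, the class of $\tau$-structures \emph{projectively defined}
by a sentence consists of those that can be expanded to models of it. Two
sentences are \emph{equivalent over $\tau$} if they projectively define the same
class. Whatever $\tau$ is, such sentences have models over the same domains.

For $q \geq 1$ and $m, n \in \N \cup \{\infty\}$, write $m \approx_q n$ if either
$m = n$, or $m$ and $n$ are finite, positive and congruent modulo $q$. Call $Q_S$
\emph{modular} if, for some $q$, membership in $S$ depends only on the
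$\approx_q$-classes of the coordinates. A formula headed by a modular quantifier
is equivalent to a Boolean combination of formulas headed by $\exists$ and by
modulo quantifiers. Our main result is the following dichotomy.

\begin{theorem}
\label{theo:main}
Let $\cQ$ be a finite set of Presburger quantifiers.
\begin{enumerate}
\item[\textup{(i)}] If every member of $\cQ$ is modular, then satisfiability and
finite satisfiability for $\AF(\cQ)$ are decidable and \textsc{Tower}-complete.
They are elementary for each fixed number of variables. The sizes of the finite
models of any sentence form an ultimately periodic set.
\item[\textup{(ii)}] Otherwise, both problems are undecidable, already for
sentences with four variables. The classes of finite structures projectively
definable in $\AF(\cQ)$ are exactly the isomorphism-closed classes in
\textup{NP}.
\end{enumerate}
\end{theorem}

For the class \textsc{Tower}, see~\cite{schmitz}. Part (i) comes from a stronger
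statement. Call an adjacent sentence \emph{tame} if the variables
$x_3, x_4, \dots$ are bound only by $\exists$, $\forall$ and modulo quantifiers.
The variables $x_1$ and $x_2$ may be bound by any cardinality quantifiers at all.

\begin{theorem}
\label{theo:collapse}
Given a tame sentence $\varphi$ with $k$ variables and a signature $\tau$ of
arity at most two, we can compute an adjacent sentence $\psi$, with two variables
and predicates of arity at most two, which is equivalent to $\varphi$ over $\tau$.
The running time is bounded by a tower of $O(k)$ exponentials in the size of the
input. Any cardinality quantifier of $\psi$ not occurring in $\varphi$ is a modulo
quantifier, and if $\varphi$ is in $\AF$, then so is $\psi$.
\end{theorem}

Since the domain and the binary relations are left alone, it does not matter what
else is required of them.

\begin{corollary}
\label{cor:transfer}
Let $\tau$ have arity at most two, and let $\mathcal{K}$ be any class of
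$\tau$-structures. The existence of a model whose $\tau$-reduct lies in
$\mathcal{K}$ is decidable for sentences of $\AF$ if and only if it is decidable
for sentences of two-variable first-order logic.
\end{corollary}
\begin{proof}
One direction is Theorem~\ref{theo:collapse}. For the other, every two-variable
sentence can be translated to a logically equivalent sentence of
$\AF$~\cite{bkp}.
\end{proof}

Thus, satisfiability and finite satisfiability are decidable for $\AF$ with two
equivalence relations, by~\cite{kmpt}; with two linear orders, by~\cite{tz,zh};
and with one transitive relation, by~\cite{ph18} and the recent
preprint~\cite{mich}. By the preprint~\cite{mw}, satisfiability is decidable with
any number of successor relations. Applying the result on two orders to
$\varphi(<_1) \wedge \neg\varphi(<_2)$, we can also decide whether a sentence of
$\AF$ is order-invariant on finite structures.

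Part (ii) of Theorem~\ref{theo:main} also comes from a stronger statement. Fix all
coordinates of $S \subseteq \N^d$ but one, and let the remaining coordinate run
through $1, 2, 3, \dots$. Recording membership in $S$, we obtain an infinite
binary word $s_1 s_2 s_3 \cdots$, which we call a \emph{section} of $S$. Recall
that an infinite word is \emph{recurrent} if each of its prefixes occurs in it
more than once.

\begin{theorem}
\label{theo:np}
Suppose that $S \subseteq \N^d$ has a section which is not recurrent. Then every
first-order definable class of finite structures is projectively definable, among
finite structures, in $\AF(\{Q_S\})$.
\end{theorem}

The hypothesis holds for every Presburger quantifier that is not modular. It also
holds for the primes, the squares and the powers of two. We make no claim about
non-Presburger sets all of whose sections are recurrent.

One might hope to rescue ordinary counting by guarding it. A sentence is
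\emph{guarded} if its quantifiers occur only in the forms
$\forall \bar{y}(\alpha \to \psi)$, $\exists \bar{y}(\alpha \wedge \psi)$ and
$\one y(\alpha \wedge \psi)$, where $\alpha$ is an atom containing all the free
variables of $\psi$. The restriction does not help.

\begin{theorem}
\label{theo:guarded}
Satisfiability and finite satisfiability are undecidable for guarded sentences of
$\AF(\{\one\})$ with four variables.
\end{theorem}

The closest earlier work is as follows. Satisfiability for the fluted fragment is
\textsc{Tower}-complete~\cite{pst}, and remains so with threshold~\cite{ph21} and
periodic~\cite{kojelis} counting. It was proved in~\cite{bkp} that $\AF$ has the
finite model property and is \textsc{Tower}-complete. From that paper we take the
strategy of removing one variable at a time, and the use of primitive generators
and of predicates marking palindromes. The counting-free case of
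Theorem~\ref{theo:collapse} is close to the argument given there, and could
probably be extracted from it. Kojelis~\cite{kojelis} proved that $\AF$ with
threshold counting is undecidable, using three variables for finite
satisfiability and four for general satisfiability. The idea of storing numbers as
sizes of neighbourhoods and comparing them by matchings, used in
Sections~\ref{sec:one} and~\ref{sec:guarded}, is his. His periodic quantifiers
include thresholds, so his results do not decide the case of modulo counting. As
far as we know, that case and the guarded case were both open.

The tables of Section~\ref{sec:tables} are a form of the biregular graphs used to
analyse two-variable logics in~\cite{kt,bkt}. We rely on the following theorem of
Benedikt, Kostylev and Tan~\cite{bkt}: for two-variable logic extended with the
quantifiers $Q_S$, where $S \subseteq \N$ is ultimately periodic, satisfiability
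and finite satisfiability are decidable in elementary time, and the sizes of the
finite models of any sentence form an ultimately periodic set. Together with
Theorem~\ref{theo:collapse}, it shows that decidability in
Theorem~\ref{theo:main}(i) survives the addition of threshold counting on $x_1$
and $x_2$.

\section{Removing long atoms}
\label{sec:atoms}
In this section, we show that a sentence with $k$ variables has no need of
predicates of arity greater than $k$. A word $u$ \emph{generates} $w$ if $w = u^f$
for some walk $f$, and a word is \emph{primitive} if no shorter word generates it.
Generation is transitive, and every word has a primitive generator. Let
$\Delta(u)$ be the set of pairs $i < j$ such that the factor of $u$ from position
$i$ to position $j$ is a palindrome. For a set $D$ of pairs of positions, let
$D^*$ be the equivalence relation it generates. We use three facts
from~\cite{walking}, namely Lemma~6 and Theorems~1 and~4 of its extended version.
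\begin{enumerate}
\item[(W1)] A word that is not primitive has a factor $aa$ or
$ayb\tilde{y}ayb$, where $a$, $b$ are letters and $y$ is a word, or else begins
or ends with a palindrome of length at least 3.
\item[(W2)] Any two primitive generators of a word are equal or are reversals of
one another.
\item[(W3)] If $u$ is primitive and $u^f = u^g$ for walks $f$ and $g$, then
$(f(i), g(i)) \in \Delta(u)^*$ for all $i$.
\end{enumerate}

For $j \geq 1$, define the walk $\pi_j \colon [1,j] \to [1, \lceil j/2 \rceil]$ by
$\pi_j(i) = \min(i, j{+}1{-}i)$. The palindromes of length $j$ are exactly the
words $u^{\pi_j}$. So, if $\pal_j$ is a $j$-ary predicate and
$t = \lceil j/2 \rceil$, the adjacent sentence
\begin{equation}
\forall \bx_t\ \pal_j(\bx_t^{\pi_j})
\label{eq:pal}
\end{equation}
says that $\pal_j$ holds of every palindrome of length $j$. It may hold of other
tuples too; we shall never need to exclude this.

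\begin{lemma}
\label{lma:arity}
Let $\varphi$ be an adjacent sentence with $k \geq 2$ variables, and let $\tau$
have arity at most two. We can compute, in elementary time, an adjacent sentence
with $k$ variables and predicates of arity at most $k$ which is equivalent to
$\varphi$ over $\tau$. It is obtained by replacing atoms of $\varphi$ by other
atoms and conjoining universal sentences of $\AF$.
\end{lemma}
\begin{proof}
Let $p$ have arity $m > k$. Each atom of $\varphi$ featuring $p$ has the form
$p((x_{i+1} \cdots x_{i+\ell})^f)$ for a walk $f \colon [1,m] \to [1,\ell]$ with
$\ell \leq k$. Replace it by $p_f(x_{i+1} \cdots x_{i+\ell})$, where $p_f$ is a
fresh predicate. Do this for every such $p$. Then conjoin the
sentences~\eqref{eq:pal}, with fresh predicates $\pal_2, \dots, \pal_k$, and all
sentences
\begin{equation}
\forall \bx_n \Big( \bigwedge_{(i,j) \in D} \pal_{j-i+1}(x_i \cdots x_j) \to
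\big( p_f(\bx_n^{h}) \leftrightarrow p_g(\bx_n^{h'}) \big) \Big)
\label{eq:coherence}
\end{equation}
of the following kind. The predicates $p_f$ and $p_g$ come from the same $p$; we
have $n \leq k$; $h$ and $h'$ are walks onto $[1,n]$ whose lengths are the arities
of $p_f$ and $p_g$; and $D$ is a set of pairs $i<j$ from $[1,n]$ such that
$(h(f(t)), h'(g(t))) \in D^*$ for all $t \in [1,m]$.

Given a model of $\varphi$, let $p_f$ hold of $v$ just when $p$ holds of $v^f$,
and let $\pal_j$ hold of the palindromes only. If $u$ satisfies the antecedent
of~\eqref{eq:coherence}, then $u$ is constant on the classes of $D^*$, so that
$(u^h)^f = (u^{h'})^g$. Hence the new sentence is true.

Conversely, given a model of the new sentence, let $p$ hold of exactly the words
$v^f$ such that $p_f$ is one of the new predicates and holds of $v$. It suffices
to show that, if $p$ holds of $w^g$, then $p_g$ holds of $w$. So let $w^g = v^f$,
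with $p_f$ holding of $v$. Any primitive generator of $v$ or of $w$ is a primitive
generator of this word. By (W2), there is therefore a single primitive word $u$
with $v = u^h$ and $w = u^{h'}$ for some walks $h$ and $h'$. Then
$u^{h \circ f} = u^{h' \circ g}$. By (W3), the sentence~\eqref{eq:coherence} with
$n = |u|$ and $D = \Delta(u)$ is among our conjuncts. The word $u$ satisfies its
antecedent by~\eqref{eq:pal}, and so $p_g$ holds of $w$.
\end{proof}

\section{Enlarging and shrinking tables}
\label{sec:tables}
Throughout this section, fix $k \geq 3$, a signature of arity at most $k$, and a
formula $\chi$ over that signature. We assume $\chi$ to be a Boolean combination
of $(k{-}1)$-atoms and of formulas $\exists x_k\, \beta$ and
$\Mod{j}{q} x_k\, \beta$, where each $\beta$ is a Boolean combination of $k$-atoms
and the modulus $q$ is always the same. If $\chi$ has no modulo quantifier, we
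speak of the \emph{plain case}; we then put $q = 1$, and write $m \approx n$ when
$m$ and $n$ are both zero or both non-zero. Otherwise, $\approx$ means
$\approx_q$. In either case, $\approx$ is compatible with addition on
$\N \cup \{\infty\}$. Write $m \preceq n$ if $m \leq n$ and $m \approx n$, and
extend $\preceq$ to vectors coordinatewise.

An \emph{$n$-type} is any set of $n$-atoms, regarded as a truth-value assignment.
The type $\tp^\fA(w)$ of an $n$-tuple $w$ in a structure $\fA$ is the set of
$n$-atoms it satisfies. Let $\Theta$ be the set of $(k{-}1)$-types and $\Xi$ the
set of $k$-types. The \emph{head} of $\xi \in \Xi$ is the set of $(k{-}1)$-atoms
in $\xi$. The type $\tilde{\xi}$ arises from $\xi$ by replacing each $x_i$ with
$x_{k+1-i}$.

A \emph{table} is a function $M \colon I \times J \to \Xi$, with $I$ and $J$
non-empty and at most countable. Its \emph{mirror image} is the table
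$\tilde{M} \colon J \times I \to \Xi$ whose entry at $(j,i)$ is $\tilde{\xi}$,
where $\xi = M(i,j)$. A row is \emph{good} if two conditions hold. First, all its
entries have the same head, which we call the head of the row. Second, $\chi$
comes out true when its $(k{-}1)$-atoms are evaluated in that head, and the
witnesses for each $\beta$ are taken to be the cells of the row whose entries
satisfy $\beta$. The table $M$ is \emph{good} if all rows of $M$ and of
$\tilde{M}$ are good. It is \emph{symmetric} if $I = J$, $M = \tilde{M}$, and
every diagonal entry satisfies
\begin{equation}
p(\bx_k) \leftrightarrow p(\bx_k^{\pi_k}) \qquad
\text{for all $k$-ary predicates $p$.}
\label{eq:diagonal}
\end{equation}
The \emph{profile} of a row or column records, for each $\xi \in \Xi$, the
$\approx$-class of the number of occurrences of $\xi$ in it. Whether a table is
good depends only on the profiles of its rows and columns. The \emph{census} of a
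good table $M$ is the pair of vectors $(\vm, \vm')$ indexed by $\Theta$, where
$\vm(\theta)$ and $\vm'(\theta)$ are the numbers of rows with head $\theta$ in $M$
and in $\tilde{M}$.

We shall see that the censuses of good tables are exactly the pairs lying
$\preceq$-above some member of a computable finite set. One half of this is easy.
It is also the step that fails for $\one$.

\begin{lemma}
\label{lma:grow}
If $(\vm, \vm')$ is the census of a good table and
$(\vm, \vm') \preceq (\vn, \vn')$, then $(\vn, \vn')$ is the census of a good
table. If the first table is symmetric and $\vn = \vn'$, the second may be taken
to be symmetric.
\end{lemma}
\begin{proof}
Let $M \colon I \times J \to \Xi$ be the given table. For each $\theta$ with
$\vm(\theta) < \vn(\theta)$, replace one index of a row with head $\theta$ by
$1 + \vn(\theta) - \vm(\theta)$ copies of itself. This gives a surjection
$\lambda \colon I' \to I$ whose fibres all have size $\approx 1$. Define
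$\mu \colon J' \to J$ likewise, taking $\mu = \lambda$ in the symmetric case. In
the table $M'(i,j) = M(\lambda(i), \mu(j))$, each row and column has the same
profile as its original. In the symmetric case, the diagonal entries of $M'$ are
diagonal entries of $M$.
\end{proof}

To shrink a table, we must rearrange its entries. The next lemma gives us the
freedom to do so. By a \emph{line} we mean a row or a column.

\begin{lemma}
\label{lma:fill}
Let $F$ be a non-empty set of at most $r$ colours, and put $h = rq$ and
$L = (h+2)(h+r)$. Let $X$ and $Y$ be disjoint finite sets, each of size at least
$L$. Suppose that $\rho \colon X \cup Y \to (\Z/q\Z)^F$ has the following
properties modulo $q$: the coordinates of $\rho(x)$ sum to $|Y|$ for each
$x \in X$; those of $\rho(y)$ sum to $|X|$ for each $y \in Y$; and
$\sum_{x \in X} \rho(x) = \sum_{y \in Y} \rho(y)$. Then $X \times Y$ can be
coloured with $F$ so that every line $z$ contains every colour, and its vector of
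colour counts is congruent to $\rho(z)$.
\end{lemma}
\begin{proof}
A single line with at least $h$ vacant cells can always be completed correctly.
Indeed, use each colour between 1 and $q$ further times so as to reach its
prescribed residue. The number of cells still vacant is then a multiple of $q$, by
the condition on the sum of coordinates, and we give them all the same colour.

Choose $X_0 \subseteq X$ of size $h+2$, a row $x_0 \in X_0$ and a colour $c_0$.
Fill the rows outside $X_0$ correctly. To each pair $(x,c)$ with
$x \in X_0 \setminus \{x_0\}$ and $c \in F$, allot $q+1$ columns of its own; this
needs at most $(h+1)r(q+1) \leq L$ columns. In these columns, put $c_0$ in row $x$
and $c$ in row $x_0$. Every column still has at least $h$ vacant cells, so we may
complete all columns correctly.

Now, for each pair $(x,c)$ with $c \neq c_0$, exchange the entries of rows $x$ and
$x_0$ in between 1 and $q$ of the allotted columns, so that the count of $c$ in
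row $x$ has the right residue. These exchanges do not change the counts in any
column, and in row $x$ they affect only $c$ and $c_0$. Each row of
$X_0 \setminus \{x_0\}$ now contains every colour, and its count of $c_0$ is right
by the condition on the sum of coordinates. Row $x_0$ contains every colour,
because for each pair some allotted column was left alone. Its counts are right
because those of all the other lines are, and $\sum_X \rho = \sum_Y \rho$.
\end{proof}

Put $r = |\Xi|$, let $L$ be as in Lemma~\ref{lma:fill}, and set
\[
s = L(q+1)^r, \qquad \ell = (q+1)r^{s+1} + L, \qquad
N = (q+2)^r \cdot r^{\,r(q\ell+2)}.
\]
Call a vector \emph{small} if its entries lie in $[0,N] \cup \{\infty\}$ or, in
the plain case, in $[0,N]$. A census is small if both of its vectors are.

\begin{lemma}
\label{lma:shrink}
For every good table, there is a good table whose census is small and lies
$\preceq$-below that of the first. If the first table is symmetric, the second may
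be taken to be symmetric. The small censuses of good tables, and those of good
symmetric tables, can be listed in elementary time.
\end{lemma}
\begin{proof}
A table can be viewed as a structure with a binary predicate for each
$\xi \in \Xi$. The domain is the disjoint union of $I$ and $J$, marked by unary
predicates, or just $I$ for a symmetric table. Goodness and symmetry are then
expressed by two-variable sentences whose quantifiers are $\exists$, $\forall$ and
those of $\chi$. A finite entry of the census can be prescribed using equality and
further unary predicates, and an infinite one by negating $\Mod{0}{1}$. So the
last assertion of the lemma follows from the theorem of~\cite{bkt} quoted above.

In the plain case, take the first-order two-variable sentence that expresses
goodness (and symmetry, if appropriate), prescribes the finite entries of the
given census, and says that the other entries are non-zero. Two-variable logic has
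the finite model property~\cite{mortimer}, so we may start from a finite table. On
finite numbers, the plain $\approx$ agrees with $\approx_1$.

It is now enough to prove the following. Suppose that the number of rows of the
good table $M \colon I \times J \to \Xi$ with head $\theta$ is finite and greater
than $N$. Then we can delete $q^2$ of them, but not all, and change other entries
so that every surviving line keeps its profile. If $M$ is symmetric, we delete the
corresponding columns as well, and preserve symmetry. Repeating this step, on $M$
or on $\tilde{M}$, must end in a small census.

\medskip\noindent
\emph{Choosing the rows.}
There are at most $(q+2)^r$ profiles. Hence there is a set
$P = \{z_0, \dots, z_{q\ell+1}\}$ of rows with head $\theta$ and a common profile.
In the symmetric case, Ramsey's theorem and the choice of $N$ allow us to assume
that $M(z_i, z_j)$ has a constant value $\eta$ for $i < j$. Let
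$Y = I \setminus P$ in the symmetric case, and $Y = J$ otherwise. Divide $Y$ into
\emph{groups}, two columns being in the same group if their restrictions to $P$
have the same profile. There are at most $(q+1)^r$ groups. Call a group
\emph{narrow} if it has fewer than $L$ members, and \emph{wide} if it is finite
but not narrow. The narrow groups have at most $s$ columns between them.

For each residue modulo $q$, there are $\ell$ rows $z_i$ with
$1 \leq i \leq q\ell$ and $i$ of that residue. Some $q+1$ of them agree in every
column of every narrow group and, in the symmetric case, have the same diagonal
entry. Call $q$ of these $q+1$ rows a \emph{batch}. Let $D$ be the union of the
$q$ batches, one for each residue. We delete $D$, and put $P' = P \setminus D$.
Note that $|P'| \geq L$ and $|P'| \equiv |P| \pmod q$.

\medskip\noindent
\emph{Refilling the table.}
Only the rows of $P'$ are changed, together with their mirror images in the
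symmetric case. We treat these rows block by block. For a group $G$, let $F_G$ be
the set of types occurring in $P \times G$; every column of that block contains
them all.
\begin{enumerate}
\item[(a)] If $G$ is narrow, leave $P' \times G$ as it is. For each batch, a
column of $G$ loses $q$ copies of one entry, and retains another copy in $P'$.
\item[(b)] If $G$ is wide, refill $P' \times G$ with the colours $F_G$ by
Lemma~\ref{lma:fill}. For each column, and for each row other than $z_0$, let
$\rho$ be its old vector of counts in $P \times G$. Let $\rho(z_0)$ be the sum of
the old vectors of the rows in $D \cup \{z_0\}$. The hypotheses of the lemma hold
because $q$ divides $|D|$.
\item[(c)] If $G$ is infinite, take a word of length $|P'|$ having the profile
common to the columns of $P \times G$. One exists by the first paragraph of the
proof of Lemma~\ref{lma:fill}. Fill the columns of $P' \times G$ with its cyclic
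shifts, using each infinitely often. Each row of $P'$ then contains each member of
$F_G$ infinitely often.
\item[(d)] In the symmetric case, renumber $P'$ from $0$ to $q(\ell-q)+1$, so that
the first and last rows stay first and last, and every row keeps the residue of
its index. This is possible since we deleted equally many rows of each residue.
Keep the diagonal of $P' \times P'$, and put $\eta$ above it and $\tilde{\eta}$
below it. Within this block, every row keeps its profile.
\end{enumerate}

\noindent
\emph{Checking the profiles.}
By (a)--(c), each column in $Y$ has the same profile on $P'$ as it formerly had on
$P$. So it keeps its overall profile, as does the corresponding row in the
symmetric case. It remains to consider a row $z \in P'$ and a type $\xi$. If $\xi$
did not occur in $z$, then it occurred in no row of $P$, and it has not been
introduced. If it occurred infinitely often, then it lies in $F_G$ for an infinite
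group $G$, and still occurs infinitely often by (c).

Suppose, then, that $\xi$ occurred a finite, positive number of times in $z$, and
hence in every row of $P$. Then $\xi \notin F_G$ for every infinite group $G$, so
its count is still finite. It still occurs in $z$, in each block in which it
occurred before. If $z \neq z_0$, its count in each block has the same residue as
before. The count in $z_0$ has changed, modulo $q$, by the number of occurrences
of $\xi$ in the rows of $D$ and the columns of the wide groups. But the $q$ rows
of a batch had congruent counts of $\xi$ overall, in the narrow groups, and (in
the symmetric case) in $P \times P$. They therefore had congruent counts in the
wide groups taken together, and so each batch contributes a multiple of $q$.
\end{proof}

\section{Reduction to two variables}
\label{sec:collapse}
In this section, we prove Theorem~\ref{theo:collapse}. The main step removes a
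single variable.

\begin{lemma}
\label{lma:step}
Let $\varphi$ be a tame sentence with $k \geq 3$ variables and predicates of arity
at most $k$, and let $\tau$ have arity at most two. We can compute, in elementary
time, a tame sentence $\psi$ with $k-1$ variables which is equivalent to $\varphi$
over $\tau$. Any new cardinality quantifiers in $\psi$ are modulo quantifiers, and
if $\varphi$ is in $\AF$, then so is $\psi$.
\end{lemma}
\begin{proof}
\emph{Preparing $\varphi$.}
We begin with the usual Scott-style renaming. Take an innermost quantified
subformula $\gamma$, say binding $x_{n+1}$. Replace it by $p_\gamma(\bx_n)$, with
$p_\gamma$ fresh, and set aside the conjunct
$\forall \bx_n (p_\gamma(\bx_n) \leftrightarrow \gamma)$. Continue until no
quantifier is left outside the conjuncts set aside. Collecting the conjuncts with
$n = k-1$ and passing to a common modulus, we may assume that $\varphi$ is
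\[
\varphi_0 \wedge \forall \bx_{k-1}\, \chi,
\]
where $\varphi_0$ is tame with $k-1$ variables, and $\chi$ is as in
Section~\ref{sec:tables}.

For $2 \leq j < k$, define the stroll $e_j \colon [1,k] \to [1,k{-}1]$ by
$e_j(i) = \min(i,\, 2k{-}j{+}1{-}i)$. A word $w$ of length $k$ ends with a
palindrome of length $j$ just when $w^{e_j} = w$. Write $\mathbf{y}_j$ for
$\bx_k^{e_j}$. For each such $j$, take a fresh predicate $\pal_j$, and
conjoin~\eqref{eq:pal} to $\varphi_0$. For each $k$-ary predicate $p$, also
conjoin to $\chi$ the formula
\begin{equation}
\forall x_k \Big( \pal_j(x_{k-j+1} \cdots x_k) \to
\big(p(\bx_k) \leftrightarrow p(\mathbf{y}_j)\big) \wedge
\big(p(\rx_k) \leftrightarrow p(\tilde{\mathbf{y}}_j)\big) \Big),
\label{eq:fold}
\end{equation}
reading $\forall$ as $\neg\exists\neg$. These additions are true whenever $\pal_j$
holds of exactly the palindromes, so they preserve equivalence over $\tau$. From
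now on, $\varphi$, $\varphi_0$ and $\chi$ denote the enlarged formulas, and types
and tables are taken with respect to them.

\medskip\noindent
\emph{The sentence $\psi$.}
We write a $k$-tuple as $avc$, with $|v| = k-2$, and call $v$ its \emph{middle}.
Say that $v$ is \emph{slack} if $v = u^e$, where $t = |u| < k-2$ and $e$ is a walk
with $e(1) = 1$ and $e(k-2) = t$. The reversal of a slack word is slack, and so is
any middle with a factor $aa$ or $ayb\tilde{y}ayb$. Given such an $e$, let
$\hat{e} \colon [1,k] \to [1,t{+}2]$ be the walk with values
\[
1,\ e(1)+1,\ \dots,\ e(k-2)+1,\ t+2,
\]
so that $au^ec = (auc)^{\hat{e}}$. Let $\chi_e$ be the result of replacing each
$x_i$ in $\chi$, free or bound, by $x_{\hat{e}(i)}$. Only $x_k$ is sent to
$x_{t+2}$, so no variable is captured. Since a composition of strolls is a stroll,
\begin{equation}
\forall \bx_{t+1}\ \chi_e
\label{eq:slack}
\end{equation}
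is an adjacent sentence with $k-1$ variables. Together, the
sentences~\eqref{eq:slack} say that $\chi$ holds of $av$ whenever $v$ is slack.

In any structure, let $\vn_v(\theta)$ be the number of elements $a$ such that $av$
has type $\theta \in \Theta$. Take fresh $(k{-}1)$-ary predicates
$c_1, \dots, c_N$ and, for each small vector $\vm$, a fresh $(k{-}2)$-ary
predicate $g_\vm$. Let $\theta^\dagger$ be the conjunction of literals saying that
$\rx_{k-1}$ has type $\theta$. Let $\kappa_\vm$ be the conjunction, over all
$\theta \in \Theta$, of the formulas
\[
\begin{array}{ll}
\neg \exists x_{k-1}\, \theta^\dagger & \text{if } \vm(\theta) = 0,\\[2pt]
\Mod{\vm(\theta)}{q} x_{k-1}\, \theta^\dagger \wedge
\bigwedge_{i=1}^{\vm(\theta)} \exists x_{k-1}
\big(\theta^\dagger \wedge c_i(\bx_{k-1})\big) &
\text{if } 1 \leq \vm(\theta) \leq N,\\[2pt]
\neg \Mod{0}{1} x_{k-1}\, \theta^\dagger & \text{if } \vm(\theta) = \infty.
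\end{array}
\]
In the plain case, the first conjunct of the second line is omitted, and the third
line does not arise. Let $\mathcal{C}$ be the set of small censuses of good
tables. Let $\mathcal{S}$ be the set of small $\vm$ such that $(\vm,\vm)$ is the
census of a good symmetric table. Put $n = \lceil (k-2)/2 \rceil$. The sentence
$\psi$ is the conjunction of $\varphi_0$, all the sentences~\eqref{eq:slack}, a
universal sentence saying that the $c_i$ are pairwise disjoint, and the following:
\begin{align}
& \forall \bx_{k-2} \big( g_\vm(\rx_{k-2}) \to \kappa_\vm \big)
\qquad \text{for each small } \vm,
\label{eq:g}\\
& \forall \bx_{k-2} \bigvee_{(\vm,\vm') \in \mathcal{C}}
\big( g_\vm(\bx_{k-2}) \wedge g_{\vm'}(\rx_{k-2}) \big),
\label{eq:census}\\
& \forall \bx_n \bigvee_{\vm \in \mathcal{S}} g_\vm(\bx_n^{\pi_{k-2}}).
\label{eq:symmetric}
\end{align}
It has the required syntactic form, and by Lemma~\ref{lma:shrink} it is computable
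in elementary time. Since the $c_i$ are disjoint, \eqref{eq:g} ensures that
$\vm \preceq \vn_v$ whenever $g_\vm$ holds of $v$.

\medskip\noindent
\emph{From $\varphi$ to $\psi$.}
Let $\fA \models \varphi$. Then $\varphi_0$ and the sentences~\eqref{eq:slack}
hold in $\fA$. For each middle $v$, define $M_v(a,c) = \tp^\fA(avc)$. The mirror
image of $M_v$ is $M_{\tilde{v}}$, so $M_v$ is good, with census
$(\vn_v, \vn_{\tilde{v}})$. If $v$ is a palindrome, then so is every $ava$, and
$M_v$ is symmetric. For each $v$ and $\theta$, choose $\min(N, \vn_v(\theta))$
distinct elements $a_1, a_2, \dots$ such that $a_i v$ has type $\theta$, and let
$c_i$ hold of $\tilde{v}a_i$. Let $g_\vm$ hold of $v$ just when
$\vm \preceq \vn_v$. Then the $c_i$ are disjoint and~\eqref{eq:g} holds. By
Lemma~\ref{lma:shrink}, so do~\eqref{eq:census} and~\eqref{eq:symmetric}.

\medskip\noindent
\emph{From $\psi$ to $\varphi$.}
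Let $\fB \models \psi$ have domain $B$. For each middle $v$ that is not slack,
choose a good table $M_v \colon B \times B \to \Xi$ in which each row $a$ has head
$\tp^\fB(av)$. Do this so that $M_{\tilde{v}}$ is the mirror image of $M_v$, and
$M_v$ is symmetric when $v = \tilde{v}$. Such tables exist by
Lemma~\ref{lma:grow}: apply~\eqref{eq:census} to one member of each pair
$v \neq \tilde{v}$, and~\eqref{eq:symmetric} to each palindrome. Obtain $\fA$ from
$\fB$ by making the following change for each $k$-ary predicate $p$ of $\varphi$:
\[
\text{if $v$ is not slack, then } avc \in p^\fA
\text{ just when } p(\bx_k) \in M_v(a,c).
\]
Since $k \geq 3$, the $\tau$-reduct is unchanged. We show that
$\fA \models \varphi$.

Let $w = avc$, with $v$ not slack, and let $\xi = M_v(a,c)$. No predicate of
$\varphi$ has arity greater than $k$. Hence the only $k$-atoms containing both
$x_1$ and $x_k$ are those of the forms $p(\bx_k)$ and $p(\rx_k)$, which we call
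\emph{straight}. We have two facts.
\begin{enumerate}
\item[(A)] A straight atom is in $\xi$ just when $w$ satisfies it in $\fA$.
\item[(B)] Any other $k$-atom is in $\xi$ just when $w$ satisfies it in $\fB$.
\end{enumerate}
Fact (A) holds by the definition of $\fA$, since $M_{\tilde{v}}(c,a) =
\tilde{\xi}$. Fact (B) holds because $\xi$ has head $\tp^\fB(av)$ and
$\tilde{\xi}$ has head $\tp^\fB(c\tilde{v})$.

We claim that $p^\fA$ and $p^\fB$ agree on every $k$-tuple $w = avc$ that is not
primitive. If $v$ is slack, nothing was changed. Otherwise, any factor of $w$ of
one of the two forms in (W1) must be a prefix or a suffix of $w$. Each such factor
begins and ends with a palindrome of length at least 2. So, in all the cases of
(W1), $w$ begins or ends with a palindrome of some length $j \geq 2$. We prove the
claim for $w$ and $\tilde{w}$ together, and may therefore assume that the
palindrome is at the end. Let $\xi = M_v(a,c)$.

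Suppose first that $j < k$. By~\eqref{eq:pal} and (B), the atom
$\pal_j(x_{k-j+1} \cdots x_k)$ is in $\xi$. Row $a$ is good, so $\xi$ satisfies
the two equivalences in~\eqref{eq:fold}. By (A) and (B), the first of them says
that $w \in p^\fA$ just when $w^{e_j} \in p^\fB$; and $w^{e_j} = w$. The second
says the same of $\tilde{w}$. Suppose instead that $j = k$. Then $v = \tilde{v}$
and $a = c$, so $\xi$ is a diagonal entry of a symmetric table.
By~\eqref{eq:diagonal}, (A) and (B), we have $w \in p^\fA$ just when
$w^{\pi_k} \in p^\fB$; and $w^{\pi_k} = w = \tilde{w}$. This proves the claim.

A $k$-tuple obtained by a stroll on a $(k{-}1)$-tuple is not primitive. By the
claim, $\fA$ and $\fB$ therefore agree on all $(k{-}1)$-atoms under all
assignments. This has two consequences. First, $\varphi_0$ and the
sentences~\eqref{eq:slack} hold in $\fA$, so that $\chi$ holds of $av$ whenever
$v$ is slack. Second, $\fB$ may be replaced by $\fA$ in (B), since an atom that is
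not straight is a $(k{-}1)$-atom up to a shift of variables. So, if $v$ is not
slack, then $M_v(a,c) = \tp^\fA(avc)$ for all $a$ and $c$, and $\chi$ holds of
$av$ because row $a$ of $M_v$ is good. Thus $\fA \models \varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:collapse}]
We may assume that $k \geq 2$. While more than two variables remain, apply
Lemma~\ref{lma:arity} and then Lemma~\ref{lma:step}. Finish with one more
application of Lemma~\ref{lma:arity}. Each of these $O(k)$ steps preserves
tameness and equivalence over $\tau$, respects the conditions on quantifiers, and
costs a number of exponentials bounded independently of $k$.
\end{proof}

\section{Quantifiers that count to one}
\label{sec:one}
In this section, we prove Theorem~\ref{theo:np}. We first show that its hypothesis
makes $\one$ available.

\begin{lemma}
\label{lma:one}
Suppose that $S \subseteq \N^d$ has a section which is not recurrent. From any
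sentence $\varphi$ of $\AF(\{\one\})$ with $k \geq 2$ variables, we can compute a
sentence of $\AF(\{Q_S\})$ with $k$ variables which is equivalent to $\varphi$
over the signature of $\varphi$.
\end{lemma}
\begin{proof}
For ease of notation, let the section $s_1 s_2 \cdots$ run along the first
coordinate, the others being fixed at $n_2, \dots, n_d$. Choose a prefix
$s_1 \cdots s_n$ that occurs only once. The section is not identically 0, so by
lengthening the prefix we may assume that it contains a 1. Let $K$ be the largest
of $n, n_2, \dots, n_d$. Take fresh unary predicates $o_1, \dots, o_K$, and
conjoin a two-variable sentence of $\AF$ saying the following: the $o_i$ are
pairwise disjoint, each has at most one element, and either all are non-empty or
together they cover the domain. Every structure can be expanded to satisfy this
sentence. Write $O_j(x)$ for $o_1(x) \vee \cdots \vee o_j(x)$, so that $O_0(x)$ is
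false.

Consider a subformula $\one x\, \beta$. Put
$\beta' = \beta \wedge \neg O_K(x)$ and, for $0 \leq j < n$,
\[
T_j = Q_S\, x\, \big( \beta' \vee O_j(x),\ O_{n_2}(x),\ \dots,\ O_{n_d}(x) \big).
\]
Let $T$ be the conjunction of the $T_j$ with $s_{j+1} = 1$ and the $\neg T_j$ with
$s_{j+1} = 0$. Suppose that $\beta'$ has $t \geq 1$ witnesses, so that all the
$o_i$ are singletons. If $t$ is infinite, then every $T_j$ is false, and so is
$T$. If $t$ is finite, then $T_j$ is true just when $s_{t+j} = 1$, and so $T$ is
true just when $t = 1$. Hence $\one x\, \beta$ holds if and only if
$(\exists x\, \beta') \to T$ holds and at most one of the $K+1$ formulas
$\exists x\, \beta'$ and $\exists x (\beta \wedge o_i(x))$ holds. Make this
replacement throughout $\varphi$, working from the inside out.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:np}]
By Lemma~\ref{lma:one}, we may work in $\AF(\{\one\})$. We show how to say that
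the two ends of an $n$-tuple are equal, for $n \geq 2$. Take a fresh binary
predicate $\mathrm{id}$, and write $Z(a)$ for the set of $z$ such that
$\mathrm{id}$ holds of $az$. Take fresh predicates $r_n$, $m_n$ and $t_n$, of
arities $n+2$, $n+1$ and $n$, and consider the adjacent sentences
\begin{align*}
& \forall \bx_{n+2} \big( r_n(\bx_{n+2}) \to
\mathrm{id}(x_2x_1) \wedge r_n(\rx_{n+2}) \big),\\
& \forall \bx_{n+1}\, \one x_{n+2}\ r_n(\bx_{n+2}),\\
& \forall \bx_{n+1} \big( m_n(\bx_{n+1}) \leftrightarrow
\exists x_{n+2}\ r_n(\bx_{n+2}) \big),\\
& \forall \bx_n \big( t_n(\rx_n) \leftrightarrow
\forall x_{n+1} (\mathrm{id}(x_nx_{n+1}) \to m_n(\rx_{n+1})) \big),\\
& \forall \bx_n \big( t_n(\bx_n) \vee t_n(\rx_n) \big).
\end{align*}
Let $u$ be an $n$-tuple beginning with $a$ and ending with $b$. By the first two
sentences, the pairs $(z,z')$ such that $r_n$ holds of $zuz'$ form a partial
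injection from $Z(a)$ to $Z(b)$, whose inverse is the partial injection for
$\tilde{u}$. By the next two, $t_n$ holds of $u$ just when this injection is
total. By the last, either it or its inverse is total. Write $E(u)$ for
$t_n(u) \wedge t_n(\tilde{u})$, where $n = |u|$. In a finite model, then, $E(u)$
holds if and only if $|Z(a)| = |Z(b)|$. Now add the sentences above for $n = 2$,
together with
\[
\forall x_1 \forall x_2 \big( E(x_1x_2) \to x_1 = x_2 \big).
\]
This makes $a \mapsto |Z(a)|$ injective, so that $E(u)$ holds if and only if
$a = b$.

Every finite structure can be expanded to satisfy all these sentences. Order the
domain linearly, and put $Z(a) = \{z \mid z \leq a\}$. Let $r_n$ hold of $zuz'$
just when $z = z'$ and $z$ is less than or equal to both ends of $u$, and
interpret $m_n$ and $t_n$ by their defining sentences.

Finally, let $\Phi$ be a first-order sentence in prenex form, quantifying
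$x_1, \dots, x_k$ in that order. Replace each atom $p(x_{i_1} \cdots x_{i_m})$ of
$\Phi$, equalities included, by the adjacent formula
\[
\exists x_{k+1} \cdots \exists x_{k+m} \Big( p(x_{k+1} \cdots x_{k+m}) \wedge
\bigwedge_{j=1}^m E(x_{i_j} x_{i_j+1} \cdots x_{k+j}) \Big),
\]
and conjoin the sentences above for the finitely many values of $n$ needed. The
reducts of the finite models of the result are exactly the finite models of
$\Phi$.
\end{proof}

\section{Undecidability with four variables}
\label{sec:guarded}
In this section, we prove Theorem~\ref{theo:guarded} and complete the proof of
Theorem~\ref{theo:main}.

\begin{proof}[Proof of Theorem~\ref{theo:guarded}]
We use deterministic two-counter machines, started with both counters at zero.
There are two halting states, \emph{accept} and \emph{reject}. Every other state
increments a counter, decrements a counter, or branches on whether a counter is
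zero; we may assume that a zero counter is never decremented. Such machines
simulate Turing machines~\cite{minsky}, so no recursive set separates those that
accept from those that reject. It thus suffices to compute, from a machine, a
guarded sentence which has a finite model if the machine accepts, and no model at
all if it rejects.

Elements represent steps of the computation. There is a unary predicate for each
state, and there are binary predicates $\mathrm{next}$, $\mathrm{in}_i$ and
$\mathrm{out}_i$, for $i = 1,2$. Let $\mathrm{In}_i(a)$ be the set of $z$ such
that $\mathrm{in}_i$ holds of $az$, and define $\mathrm{Out}_i(a)$ likewise. The
sizes of these sets represent the values of counter $i$ before and after step $a$.
The following conditions are expressed by guarded sentences of $\AF(\{\one\})$
with two variables.
\begin{enumerate}
\item[(a)] Some element is in the initial state and has both sets $\mathrm{In}_i$
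empty. No element is in the rejecting state.
\item[(b)] Each element has at most one $\mathrm{next}$-successor and at most one
$\mathrm{next}$-predecessor.
\item[(c)] Let $a$ be in a non-halting state. If that state increments
(decrements) counter $i$, then $\mathrm{Out}_i(a)$ is $\mathrm{In}_i(a)$ with
exactly one element added (removed). Otherwise the two sets are equal. Moreover,
$a$ has a $\mathrm{next}$-successor in the state that the machine enters next, a
test of counter $i$ being decided by whether $\mathrm{In}_i(a)$ is empty.
\end{enumerate}
Take a ternary predicate $s$ and, for $i = 1,2$, a predicate $r_i$ of arity four.
Add the guarded adjacent sentences
\begin{align*}
& \forall \bx_4 \big( r_i(\bx_4) \to \mathrm{out}_i(x_2x_1) \wedge
\mathrm{next}(x_2x_3) \wedge \mathrm{in}_i(x_3x_4) \big),\\
& \forall \bx_2 \big( \mathrm{out}_i(x_2x_1) \to
\exists x_3 \exists x_4\ r_i(\bx_4) \big),\\
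& \forall \bx_2 \big( \mathrm{in}_i(x_2x_1) \to
\exists x_3 \exists x_4\ r_i(\rx_4) \big),\\
& \forall \bx_4 \big( r_i(\bx_4) \to s(x_1x_2x_3) \wedge s(x_4x_3x_2) \big),\\
& \forall \bx_3 \big( s(\bx_3) \to
\one x_4\ r_i(\bx_4) \wedge \one x_4\ r_i(\rx_4) \big).
\end{align*}

Suppose that $\mathrm{next}$ holds of $ab$ in a model, and consider the pairs
$(z,z')$ such that $r_i$ holds of $zabz'$. By the first three sentences and (b),
they form a relation with domain $\mathrm{Out}_i(a)$ and range $\mathrm{In}_i(b)$.
By the last two, this relation is a bijection. It follows by induction that each
configuration in the run is represented by an element which is in the right state
and whose sets $\mathrm{In}_i$ have the right sizes. So, if the machine rejects,
there is no model.

Suppose that the machine accepts at time $T$, and let $n_i(t) \leq T$ be the value
of counter $i$ at time $t$. Take the domain $[0,T]$, put $t$ in the state reached
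at time $t$, and let $\mathrm{next}$ be the successor relation. Put
$\mathrm{In}_i(t) = [1, n_i(t)]$. Put $\mathrm{Out}_i(t) = \mathrm{In}_i(t+1)$ for
$t < T$, and $\mathrm{Out}_i(T) = \emptyset$. Let $r_i$ hold of the tuples
$(z, t, t+1, z)$ with $z \in \mathrm{Out}_i(t)$, and let $s$ hold everywhere. This
is a finite model.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
(i) Rewrite the quantifiers of $\cQ$ in terms of $\exists$ and modulo quantifiers.
The resulting sentence is tame. Apply Theorem~\ref{theo:collapse}, and then the
theorem of~\cite{bkt}. This gives the upper bounds and the statement about the
sizes of finite models. Both problems are \textsc{Tower}-hard already for the
fluted fragment, which has the finite model property~\cite{pst}.

(ii) Let $Q_S \in \cQ$ fail to be modular. By quantifier elimination, $S$ is
defined by a Boolean combination of linear inequalities and of congruences to some
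common modulus $q$. Hence every section of $S$ satisfies $s_m = s_{m+q}$ for all
sufficiently large $m$. If this held for all $m \geq 1$ and all sections, then,
changing one coordinate at a time, we would find $Q_S$ to be modular. So some
section has a greatest $m$ with $s_m \neq s_{m+q}$, and its prefix of length $m+q$
occurs only once.

Undecidability with four variables now follows from Theorem~\ref{theo:guarded} and
Lemma~\ref{lma:one}. By Fagin's theorem~\cite{fagin}, every isomorphism-closed
class of finite structures in NP is projectively defined by a first-order
sentence. By Theorem~\ref{theo:np}, it is therefore projectively defined by a
sentence of $\AF(\cQ)$. Conversely, any fixed sentence of $\AF(\cQ)$ can be
evaluated in polynomial time, so the class of finite structures it projectively
defines is in NP.
\end{proof}

\end{document}
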